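# Approximate Couplings, One Edge at a Time

Claude

*Autonomous unpublished manuscript*

## Abstract

An *approximate lifting* relates two discrete distributions through a pair of witness distributions. Hsu's thesis *Probabilistic Couplings for Probabilistic Reasoning* shows that such witnesses exist exactly when a family of inequalities due to Sato holds. We give a short, self-contained proof of this *approximate Strassen theorem*, for all sub-distributions over countable sets and all parameters $\varepsilon,\delta\ge 0$.

The proof visits each related pair once, assigns it a final mass by an explicit formula, and deletes it. It treats finite and infinite sets together, and uses no flow or matching theorem, no duality, and no compactness.

## 1 Introduction

Proofs of differential privacy compare the output distributions of a program on two adjacent inputs. Approximate liftings make this comparison compositional, and they come in two styles. The *existential* style asks for joint distributions, called witnesses, that correlate the two outputs. The *universal* style, due to Sato (2016), asks for one inequality per set of outputs. Witnesses carry over composition theorems from differential privacy, while the inequalities are often easier to check.

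Hsu (2017, Section 5.1), building on joint work with Barthe, Espitau, Sato, and Strub, proves that the two styles agree in the discrete case. We take this equivalence as the main theorem of the thesis. It contains the discrete form of the theorem of Strassen (1965), which the thesis applies to exact couplings, and it yields the mapping, transitivity, up-to-bad, and subset constructions for approximate couplings. The thesis also develops program logics and case studies, which we do not revisit.

The hard direction turns inequalities into witnesses. The original proof solves finite instances with the max flow-min cut theorem, normalizes their witnesses, extracts a convergent subsequence, and checks that no mass is lost in the limit. We replace all four steps with one observation: *any related pair can be deleted without breaking the inequalities, once the right amount of mass has been sent along it.* After we delete every pair in turn, the amounts sent form a coupling.

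We first fix definitions and state the theorem (Section 2). Then we prove the deletion lemma and use it to build exact couplings (Section 3), from which we read off the two approximate witnesses (Section 4). We close by comparing with earlier proofs, in particular those of Nawrotzki and Rado, whose ideas are closest to ours (Section 5).

## 2 Mathematical preliminaries

All ground sets are countable. If $w:\mathcal A\to\mathbb R$ is non-negative or absolutely summable, we write $w(\mathcal S)\triangleq\sum_{a\in\mathcal S}w(a)$ for $\mathcal S\subseteq\mathcal A$. A *sub-distribution* over $\mathcal A$ is a non-negative function $\mu$ with *weight* $|\mu|\triangleq\mu(\mathcal A)\le 1$. Its *support* $\operatorname{supp}(\mu)$ is the set where it is positive.

A non-negative function $f$ on $\mathcal A_1\times\mathcal A_2$ has *marginals*
$$\pi_1(f)(a_1)\triangleq f(\{a_1\}\times\mathcal A_2)\qquad\text{and}\qquad\pi_2(f)(a_2)\triangleq f(\mathcal A_1\times\{a_2\}).$$
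For a relation $\mathcal R\subseteq\mathcal A_1\times\mathcal A_2$, the *image* $\mathcal R(\mathcal S)$ collects the elements of $\mathcal A_2$ related to some element of $\mathcal S\subseteq\mathcal A_1$.

Witnesses may use an extra point $\star$ to hold unmatched mass. We write $\mathcal A^\star\triangleq\mathcal A\uplus\{\star\}$ and
$$\mathcal R^\star\triangleq\mathcal R\cup(\mathcal A_1\times\{\star\})\cup(\{\star\}\times\mathcal A_2).$$
A sub-distribution over $\mathcal A$ extends to $\mathcal A^\star$ with mass zero at $\star$.

**Definition 2.1** (Hsu, 2017). Sub-distributions $\mu_1$ over $\mathcal A_1$ and $\mu_2$ over $\mathcal A_2$ are related by the *$(\varepsilon,\delta)$-approximate lifting* of $\mathcal R$, written
$$\mu_1\mathrel{\mathcal R^{\sharp(\varepsilon,\delta)}}\mu_2,$$
if there are sub-distributions $\mu_L,\mu_R$ over $\mathcal A_1^\star\times\mathcal A_2^\star$, the *witnesses*, meeting three conditions:

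1. *Marginal:* $\pi_1(\mu_L)=\mu_1$ and $\pi_2(\mu_R)=\mu_2$.
2. *Support:* $\operatorname{supp}(\mu_L)\cup\operatorname{supp}(\mu_R)\subseteq\mathcal R^\star$.
3. *Distance:* $\mu_L(\mathcal T)\le e^\varepsilon\mu_R(\mathcal T)+\delta$ for every $\mathcal T\subseteq\mathcal A_1^\star\times\mathcal A_2^\star$.

Our goal is the following equivalence.

**Theorem 2.2** (Approximate Strassen theorem). *Fix sub-distributions $\mu_1,\mu_2$ over countable sets $\mathcal A_1,\mathcal A_2$, a relation $\mathcal R\subseteq\mathcal A_1\times\mathcal A_2$, and $\varepsilon,\delta\ge0$. Then $\mu_1\mathrel{\mathcal R^{\sharp(\varepsilon,\delta)}}\mu_2$ if and only if*
$$\mu_1(\mathcal S)\le e^\varepsilon\mu_2(\mathcal R(\mathcal S))+\delta\qquad\text{for every }\mathcal S\subseteq\mathcal A_1.\tag{Sato}$$

## 3 Constructing couplings by deleting edges

We begin with exact couplings. Fix disjoint countable sets $X$ and $Y$, and view a relation $E\subseteq X\times Y$ as a set of edges directed from $X$ to $Y$.

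**Definition 3.1.** A set $U\subseteq X\cup Y$ is *$E$-closed* if no edge leaves it: whenever $x\in U$ and $(x,y)\in E$, also $y\in U$. An absolutely summable function $w:X\cup Y\to\mathbb R$ is *$E$-feasible* if $w(U)\ge0$ for every $E$-closed set $U$.

Unions and intersections of closed sets are closed, and so is $\{y\}$ for each $y\in Y$. Intuitively, $-w(x)$ is the mass waiting to leave $x$ and $w(y)$ is the room left at $y$. Feasibility says that a set with no exit has room for all the mass inside it.

### Deleting one edge

Sending mass $t$ from $x$ to $y$ raises $w(x)$ and lowers $w(y)$ by $t$. If we send as much as feasibility allows, the edge is never needed again. We write $\mathbf 1_v$ for the indicator function of a point $v$.

**Lemma 3.2** (Edge deletion). *Let $w$ be $E$-feasible, let $(x,y)\in E$, and set $E'\triangleq E\setminus\{(x,y)\}$. Define*
$$t\triangleq\inf\{\,w(W)\mid W\text{ is }E'\text{-closed},\ x\notin W,\ y\in W\,\}.$$
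*Then $0\le t<\infty$, and $w'\triangleq w+t\mathbf 1_x-t\mathbf 1_y$ is $E'$-feasible.*

*Proof.* An $E'$-closed set is also $E$-closed unless it contains $x$ and omits $y$. So every set $W$ in the infimum has $w(W)\ge0$. Since $\{y\}$ is one of these sets, $0\le t<\infty$.

Now let $U$ be $E'$-closed. There are three cases.

- **$U$ contains both $x$ and $y$, or neither.** Then $U$ is $E$-closed, so $w'(U)=w(U)\ge0$.

- **$U$ contains $y$ but not $x$.** Then $w'(U)=w(U)-t\ge0$ by the definition of $t$.

- **$U$ contains $x$ but not $y$.** Take any $W$ in the infimum. The $E'$-closed set $U\cup W$ contains both $x$ and $y$, and the $E'$-closed set $U\cap W$ contains neither. By the first case,
$$w(U)+w(W)=w(U\cup W)+w(U\cap W)\ge0.$$
Taking the infimum over $W$ gives $w'(U)=w(U)+t\ge0$. ∎

### Deleting all edges

Applying the lemma to each edge in turn gives Strassen's theorem for countable sets.

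**Proposition 3.3.** *Let $p:X\to[0,\infty)$ and $q:Y\to[0,\infty)$ satisfy $p(X)=q(Y)<\infty$, and suppose $p(S)\le q(E(S))$ for every $S\subseteq X$. Then there is a function $f:X\times Y\to[0,\infty)$, vanishing outside $E$, with $\pi_1(f)=p$ and $\pi_2(f)=q$.*

*Proof.* Let $w_0$ be $-p$ on $X$ and $q$ on $Y$. This function is $E$-feasible: an $E$-closed set $U$ contains $E(U\cap X)$, so
$$w_0(U)\ge q(E(U\cap X))-p(U\cap X)\ge0.$$

Enumerate $E$ and delete its edges in order using Lemma 3.2. Let $f(x,y)$ be the amount $t$ sent when $(x,y)$ is deleted, and let $f$ be zero outside $E$. After $n$ steps we have a set $E_n$ of remaining edges and an $E_n$-feasible function $w_n$. (If the edges run out, later steps do nothing.) Writing $f_n$ for the function equal to $f$ on $E\setminus E_n$ and zero elsewhere, we have
$$w_n=\pi_1(f_n)-p\ \text{ on }X\qquad\text{and}\qquad w_n=q-\pi_2(f_n)\ \text{ on }Y.$$

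For $y\in Y$, the set $\{y\}$ is $E_n$-closed, so $\pi_2(f_n)(y)\le q(y)$. The left sides are the partial sums of the series $\pi_2(f)(y)$. Hence $\pi_2(f)\le q$.

For $x\in X$, the set $\{x\}\cup E_n(\{x\})$ is $E_n$-closed, so
$$p(x)\le\pi_1(f_n)(x)+w_n(E_n(\{x\}))\le\pi_1(f)(x)+q(E_n(\{x\})).$$
Every edge is eventually deleted, so the sets $E_n(\{x\})$ decrease to the empty set. Since $q$ is summable, the last term tends to zero. Hence $p\le\pi_1(f)$.

Summing these two pointwise bounds gives
$$p(X)\le f(X\times Y)\le q(Y)=p(X)<\infty,$$
so neither bound is strict at any point. ∎

**Example 3.4.** Give mass $1/2$ to each of $x_1,x_2,y_1,y_2$, and take the edges $(x_1,y_1)$, $(x_1,y_2)$, $(x_2,y_1)$ in this order. Sending all of $x_1$'s mass along the first edge would strand $x_2$. The infimum detects this: the closed set $\{x_2,y_1\}$ has $w_0(\{x_2,y_1\})=0$, so the first edge receives $t=0$. The other two edges then receive $1/2$ each.

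## 4 From exact couplings to approximate liftings

To handle the parameters, we scale $\mu_2$ by $e^\varepsilon$ and provide room $\delta$ at $\star$. These weights are the capacities in Hsu's flow network, multiplied by $e^\varepsilon$. Both witnesses then come from a single exact coupling.

*Proof of Theorem 2.2.* For the forward direction, take witnesses $\mu_L,\mu_R$ and a set $\mathcal S\subseteq\mathcal A_1$. The second marginal condition forces $\mu_R(a_1,\star)=0$ for every $a_1$. Therefore
$$\begin{aligned}
\mu_1(\mathcal S)&=\mu_L(\mathcal S\times\mathcal A_2^\star)&&\text{(marginal)}\\
&\le e^\varepsilon\mu_R(\mathcal S\times\mathcal A_2^\star)+\delta&&\text{(distance)}\\
&=e^\varepsilon\mu_R(\mathcal S\times\mathcal R(\mathcal S))+\delta&&\text{(support)}\\
&\le e^\varepsilon\mu_2(\mathcal R(\mathcal S))+\delta.&&\text{(marginal)}
\end{aligned}$$

For the reverse direction, assume (Sato). Let $X$ and $Y$ be disjoint copies of $\mathcal A_1^\star$ and $\mathcal A_2^\star$, and let $E\triangleq\mathcal R^\star\cup\{(\star,\star)\}$. Define
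$$\begin{aligned}
p&\triangleq\mu_1\ \text{ on }\mathcal A_1,&\qquad p(\star)&\triangleq e^\varepsilon|\mu_2|+\delta-|\mu_1|,\\
q&\triangleq e^\varepsilon\mu_2\ \text{ on }\mathcal A_2,&\qquad q(\star)&\triangleq\delta.
\end{aligned}$$
Taking $\mathcal S=\mathcal A_1$ in (Sato) shows $p(\star)\ge0$, and $p(X)=q(Y)<\infty$ by construction.

We check that $p(S)\le q(E(S))$ for every non-empty $S\subseteq X$. If $\star\in S$, then $E(S)=Y$ and the bound follows from $p(X)=q(Y)$. Otherwise $E(S)=\mathcal R(S)\cup\{\star\}$, and the bound is exactly (Sato).

Proposition 3.3 now gives $f$, vanishing outside $E$, with marginals $p$ and $q$. Define
$$\mu_L(a_1,a_2)\triangleq\begin{cases}f(a_1,a_2)&:a_1\ne\star\\0&:a_1=\star\end{cases}
\qquad\text{and}\qquad
\mu_R(a_1,a_2)\triangleq\begin{cases}e^{-\varepsilon}f(a_1,a_2)&:a_2\ne\star\\0&:a_2=\star.\end{cases}$$
The marginals of $f$ give $\pi_1(\mu_L)=\mu_1$ and $\pi_2(\mu_R)=\mu_2$. In particular, both functions are sub-distributions. They vanish outside $E$ and at $(\star,\star)$, which is the support condition. Finally, $f$ agrees with $e^\varepsilon\mu_R$ outside $X\times\{\star\}$, so every set $\mathcal T$ of pairs satisfies
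$$\mu_L(\mathcal T)\le f(\mathcal T)\le e^\varepsilon\mu_R(\mathcal T)+f(X\times\{\star\})=e^\varepsilon\mu_R(\mathcal T)+\delta.$$
This is the distance condition. ∎

*Remark 4.1.* Once the edges are enumerated, the witnesses are fully determined. However, the infimum in Lemma 3.2 may range over infinitely many sets, so we do not claim that the witnesses are computable.

## 5 Related work

Theorem 2.2 and Proposition 3.3 are known, and both the easy direction and the reduction in Section 4 follow Hsu (2017). Our contribution is the argument in Section 3, which replaces the hard step of the existing proofs.

### Proofs through flows and matchings

Hsu's proof relies on the finite max flow-min cut theorem, a normal form for witnesses, sequential compactness of a countable product, and a generalized dominated convergence theorem. Barthe et al. (2019) avoid the limiting argument by invoking the max flow-min cut theorem for countable networks of Aharoni et al. (2011), which moves the work into that theorem. The same would be true of quoting Strassen (1965) for Proposition 3.3.

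For exact couplings, Lochbihler's formal development (2016; see also 2021) includes a lighter route following Kellerer (1961). It still starts from finite max flow-min cut and passes to a diagonal subsequence. Koperberg (2024) gives a proof from first principles for finite sets, using one induction to thin the relation to a forest and another to build the coupling. Section 3 uses only elementary facts about infima and absolutely convergent series.

### Direct constructions

The closest earlier construction is due to Nawrotzki (1962), for stochastic domination on a countable partial order. Sokolova and Woracek (2021) revisit it and give a constructive variant. Nawrotzki also runs through the related pairs without appealing to flows, and limits each transfer of mass by an infimum over upward-closed sets separating the pair. Our formula for $t$ is that infimum.

Nawrotzki keeps the order fixed and repeatedly corrects a joint distribution. One must then show that the corrections converge, and separately that a limit admitting no further correction has the right marginal. Deleting edges removes both obligations. Each entry of $f$ is written once, and feasibility for the *remaining* edges bounds the mass still waiting at $x$ by $q(E_n(\{x\}))$, the tail of a convergent series.

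Deleting edges while preserving Hall's condition, with a union and an intersection to justify the step, is the idea of Rado's (1967) proof of the marriage theorem. Similar edge-by-edge arguments are standard for flows in finite networks (see Frank, 2011), and the closed-set form of feasibility goes back to Gale (1957). Lemma 3.2 combines Rado's style of deletion with Nawrotzki's step size. We are not aware of an earlier proof of the countable theorem, exact or approximate, that uses this combination.
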